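\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\QK}{QK}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\ev}{ev}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\Mb}{\overline M}

\begin{document}

\title[A direct proof of the Toda-type presentation]
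{A Direct Proof of the Toda-Type Presentation for the
Quantum K Theory of Partial Flag Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the determinantal presentation, due to Amini,
Huq-Kuruvilla, Mihalcea, Orr and Xu, of the equivariant quantum K ring of
$\Fl(r_1,\dots,r_k;n)$. The proof starts from the definition of the quantum
product and treats all flag varieties at once. Its main tool is a localization
formula for the Euler characteristic of a torus-stable subbundle of a trivial
bundle with fiber $\wedge^s\C^n$. Semi-infinite flag varieties, $J$-functions,
quantum Chevalley formulas and Kato's pushforward are not needed. The quantum K
Whitney relations and the type A divisor axiom are proved along the way.
\end{abstract}

\keywords{Quantum K theory; flag varieties; Toda lattice; localization}
\subjclass[2020]{14M15, 14N35, 19L47}
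\maketitle

\section{Introduction}

Fix integers $0=r_0<r_1<\dots<r_k<r_{k+1}=n$, and let $X=\Fl(r_1,\dots,r_k;n)$
be the corresponding variety of flags in $\C^n$. It carries tautological bundles
\[
0=\cS_0\subset\cS_1\subset\dots\subset\cS_k\subset\cS_{k+1}=\C^n .
\]
We write $\cE_j=\cS_{j+1}/\cS_j$ for the successive quotients and
$m_j=r_{j+1}-r_j$ for their ranks. Let $T$ be the diagonal torus of $\GL_n$ or
of $\SL_n$, and let $T_1,\dots,T_n\in\K_T(\pt)$ be its characters on $\C^n$. The
small quantum K ring $\QK_T(X)$ of Givental and Lee \cite{Gi,Lee} deforms
$\K_T(X)$ over $\K_T(\pt)[\![Q]\!]$, where $Q=(Q_1,\dots,Q_k)$. Its product
$\star$ is built from K-theoretic Gromov--Witten (KGW) invariants. A dot will
denote the classical product.

For complete flags, Maeno, Naito and Sagaki \cite{MNS} described this ring by
generators and relations. The relations are the symbols of the difference Toda
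operators, whose role in quantum K theory goes back to \cite{GL}. Amini,
Huq-Kuruvilla, Mihalcea, Orr and Xu extended the description to every $X$
\cite[Theorem~1.1]{AHMOX}, and the purpose of this paper is to give a simpler
proof of their theorem. For $0\le j\le k$, take variables
$Y^{(j)}=(Y^{(j)}_1,\dots,Y^{(j)}_{m_j})$, with elementary symmetric polynomials
$e_\ell(Y^{(j)})$. Put $Q_0=0$ and
\begin{gather*}
R=\K_T(\pt)\bigl[e_\ell(Y^{(j)}) : 0\le j\le k,\ 1\le\ell\le m_j\bigr],\\
B_j=y^{m_j}\frac{Q_j}{1-Q_j}\prod_{\ell=1}^{m_j}Y^{(j)}_\ell,\qquad
A_j=\prod_{\ell=1}^{m_j}\bigl(1+yY^{(j)}_\ell\bigr)+B_j .
\end{gather*}

\begin{Theorem}[Amini--Huq-Kuruvilla--Mihalcea--Orr--Xu]\label{thm:main}
Let $J_Q\subset R[\![Q]\!]$ be the ideal generated by the coefficients of the
powers of $y$ in
\begin{equation}\label{eq:toda}
\prod_{\ell=1}^n(1+yT_\ell)-
\begin{vmatrix}
A_0&B_1&&\\
1&A_1&\ddots&\\
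&\ddots&\ddots&B_k\\
&&1&A_k
\end{vmatrix}.
\end{equation}
Then $e_\ell(Y^{(j)})\mapsto\wedge^\ell\cE_j$ defines an isomorphism of
$\K_T(\pt)[\![Q]\!]$-algebras
\[
R[\![Q]\!]/J_Q\longrightarrow\QK_T(X).
\]
\end{Theorem}

We obtain the relations from a single identity, Theorem~\ref{thm:key}. With
$\lambda_y(E)=\sum_p y^p\wedge^pE$, it reads
\[
\lambda_x(\cS_j)\star\bigl(\det\cS_j\cdot\lambda_y(\cE_j)\bigr)
=\det\cS_j\star\bigl(\lambda_x(\cS_j)\cdot\lambda_y(\cE_j)\bigr)
+y^{m_j}Q_j\,\lambda_x(\cS_{j-1})\star\det\cS_{j+1}.
\]
Its specializations at $x=0$ and $x=y$ show that the classes $\lambda_y(\cS_j)$
obey the same three-term recursion as the leading principal minors in
\eqref{eq:toda}.

The identity can be checked directly because $\wedge^p\cS_j$ and
$\det\cS_j\otimes\wedge^\ell\cE_j$ are subbundles of exterior powers of $\C^n$.
The weight polytope of $\wedge^s\C^n$ has no lattice points other than its
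vertices. As a result, the Euler characteristic of such a subbundle only records
which coordinate vectors lie in all of its fibers (Lemma~\ref{lem:rigid}). On a
space of stable maps, this becomes the question of which subspaces stay fixed
along the curves, and that is read off from the degree.

\subsection{A roadmap of the dependencies}

The proof in \cite{AHMOX} starts from the presentation for complete flags and a
further identity from \cite{MNS}. It then removes one step of the flag at a
time, using Kato's theorem \cite{Ka2} that pushforward gives a homomorphism of
quantum K rings. The case of complete flags has several proofs. The one in
\cite{MNS} rests on Kato's comparison with the semi-infinite flag variety
\cite{Ka1}. So does the recent short derivation by Brahma, Huang, Ikeda, Kouno
and Yamaguchi \cite{BHIKY}, which starts from a formula of Naito and Sagaki
\cite{NS}. Another proof goes through the $J$-function \cite{GL,IMT,ACT}; see
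\cite{Toda} for presentations in other Lie types. A further proof \cite{GMSXZZ}
uses the divisor axiom, which is deduced in \cite{LNSX} from the quantum K
Chevalley formula. Independently of Kato's results, Huq-Kuruvilla \cite{HK}
obtained the Whitney relations for all $X$ from an abelian/non-abelian
correspondence, and these imply Theorem~\ref{thm:main} by
\cite[Section~4]{AHMOX}.

We use none of these results. From quantum K theory we need only the definition
of $\star$ and the fact that it is a commutative, associative, unital deformation
of the classical product. The other inputs are the classical facts (F1)--(F4) of
Section~\ref{sec:prelim}.

Several ideas are borrowed. Taking limits in the localization formula is the
rigidity method of Atiyah and Hirzebruch \cite{AH}. It is a standard tool in
enumerative K theory \cite{Ok}, and Fink and Speyer \cite{FS} use related weight
bounds for tautological bundles on Grassmannians. Our use of equivariant
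evaluation maps and rationality follows \cite{BM,BCMP}. The closest earlier
arguments are those of \cite{GMSZ,GMSXZZ}, for Grassmannians, incidence
varieties and complete flags. From them we take the plan of multiplying by
$\det\cS_j$ and comparing adjacent degrees, and Proposition~\ref{prop:two} is a
version of their curve neighborhood calculation. The final step is the Nakayama
argument of \cite{ST,GMSZ,Nak}, which we write out. What we add is
Lemma~\ref{lem:rigid} as a way of computing KGW invariants, and the resulting
vanishing theorem, Proposition~\ref{prop:van}. Its first part replaces the
Chevalley formula, and its second part makes the reduction to complete flags
unnecessary.

\section{Preliminaries}\label{sec:prelim}

Until the proof of Theorem~\ref{thm:main}, $T$ is the diagonal torus of
$G=\GL_n$. Let $v_1,\dots,v_n$ be the standard basis of $\C^n$. For
$I\subset\{1,\dots,n\}$, set
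\[
v_I=\bigwedge_{i\in I}v_i,\qquad V_I=\langle v_i:i\in I\rangle,\qquad
T^I=\prod_{i\in I}T_i .
\]

\subsection{Equivariant K theory and localization}

For a projective $T$-variety $Z$, we write $\chi_Z\colon\K_T(Z)\to\K_T(\pt)$ for
the equivariant Euler characteristic, and $\chi(Z,-)\in\Z$ for the ordinary one.
We use the following standard facts.

\begin{enumerate}
\item[(F1)] For any Borel subgroup containing $T$, the structure sheaves of its
Schubert varieties form a $\K_T(\pt)$-basis of $\K_T(X)$, and these varieties
have rational singularities. Restriction to the fixed points is injective on
$\K_T(X)$. The homomorphism $\Psi_0\colon R\to\K_T(X)$ given by
$e_\ell(Y^{(j)})\mapsto\wedge^\ell\cE_j$ is surjective, and its kernel is
generated by the coefficients of
$\prod_\ell(1+yT_\ell)-\prod_{j,\ell}(1+yY^{(j)}_\ell)$. The last statement is
the classical Borel presentation. See \cite{Br,KK,La}.

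\item[(F2)] A projective variety with an action of a linear algebraic group has
an equivariant projective resolution of singularities $\pi$
\cite[Chapter~3]{Ko}. If the singularities are rational, then $R\pi_*\cO=\cO$,
and in particular the fibers of $\pi$ are connected.

\item[(F3)] Let $\C^*$ act on a smooth connected projective variety $Z$, and let
$\cD$ be an equivariant vector bundle. For a component $\Sigma$ of the fixed
locus, let $\cD_{\Sigma,w}$ be the weight $w$ summand of $\cD|_\Sigma$. Let
$w_\nu\ne0$ and $\xi_\nu$ be the weights and Chern roots of the normal bundle of
$\Sigma$. Then \cite[Section~4]{AS}
\begin{equation}\label{eq:loc}
\chi_Z(\cD)(t)=\sum_\Sigma\int_\Sigma
\frac{\sum_w t^w\operatorname{ch}(\cD_{\Sigma,w})}
{\prod_\nu(1-t^{-w_\nu}e^{-\xi_\nu})}\operatorname{td}(\Sigma).
\end{equation}
Exactly one component $\Sigma_0$ has no negative normal weight, and
$\lim_{t\to0}t\cdot z\in\Sigma_0$ for all $z$ in a dense open subset of $Z$
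\cite{BB}.
\end{enumerate}

\begin{Lemma}\label{lem:rigid}
Let $Z$ be a smooth connected projective $T$-variety, and let $\cD$ be a
$T$-stable subbundle of $Z\times\wedge^s\C^n$. Then
\[
\chi_Z(\cD)=\chi(Z,\cO_Z)\sum_I T^I,
\]
where the sum is over the $s$-element sets $I$ such that $v_I\in\cD_z$ for every
$z\in Z$.
\end{Lemma}

\begin{proof}
For $\rho\in\Z^n$, let $\C^*$ act through
$t\mapsto\operatorname{diag}(t^{\rho_1},\dots,t^{\rho_n})$. Its largest weight
on $\wedge^s\C^n$ is $N(\rho)=\max_{|I|=s}\sum_{i\in I}\rho_i$, so only weights
$w\le N(\rho)$ appear in the numerators of \eqref{eq:loc}. As $t\to\infty$, the
factor $(1-t^{-w_\nu}e^{-\xi_\nu})^{-1}$ tends to $1$ if $w_\nu>0$ and to $0$ if
$w_\nu<0$. Therefore
\begin{equation}\label{eq:limit}
\lim_{t\to\infty}t^{-N(\rho)}\chi_Z(\cD)(t)
=\chi\bigl(\Sigma_0,\cD_{\Sigma_0,N(\rho)}\bigr).
\end{equation}
The case $s=0$, applied to $\rho$ and $-\rho$, shows that the Laurent polynomial
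$\chi_Z(\cO_Z)(t)$ is constant. Hence
$\chi(\Sigma_0,\cO_{\Sigma_0})=\chi(Z,\cO_Z)$.

Suppose that the monomial $T_1^{\mu_1}\cdots T_n^{\mu_n}$ occurs in
$\chi_Z(\cD)$. For $\rho$ outside finitely many hyperplanes, distinct monomials
of $\chi_Z(\cD)$ give distinct powers of $t$, so \eqref{eq:limit} forces
$\mu\cdot\rho\le N(\rho)$. By homogeneity and continuity, this inequality holds
for all $\rho\in\mathbb R^n$. Taking for $\pm\rho$ the unit vectors and
$(1,\dots,1)$ gives $0\le\mu_i\le1$ and $\sum\mu_i=s$. Thus
$\chi_Z(\cD)=\sum_{|I|=s}c_IT^I$ with $c_I\in\Z$.

To find $c_I$, let $\rho$ be the indicator vector of $I$. Then $N(\rho)=s$, the
weight $s$ subspace of $\wedge^s\C^n$ is $\C v_I$, and \eqref{eq:limit} gives
$c_I=\chi(\Sigma_0,\cD_{\Sigma_0,s})$. Take a general $z\in Z$, with limit
$z_0\in\Sigma_0$ as $t\to0$. The space $\cD_{z_0}=\lim_{t\to0}t\cdot\cD_z$ is
spanned by the lowest weight components of the vectors of $\cD_z$. Since $s$ is
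the highest weight, the weight $s$ part of $\cD_{z_0}$ is $\cD_z\cap\C v_I$.
So $\cD_{\Sigma_0,s}$ is the trivial line bundle $\Sigma_0\times\C v_I$ if $v_I$
lies in the general fiber of $\cD$, or equivalently in every fiber, and it is
zero otherwise. Accordingly $c_I$ is $\chi(Z,\cO_Z)$ or $0$.
\end{proof}

\subsection{Quantum K theory and curves through a fixed flag}\label{sec:qk}

The degree of a curve in $X$ is the vector $d=(d_1,\dots,d_k)\in\Z_{\ge0}^k$,
where $d_j$ is the degree of $\det\cS_j^*$ on the curve. For a connected curve,
$d_j=0$ exactly when the $j$-th subspace of the flag is constant along it. We
set $d_0=d_{k+1}=0$.

\begin{enumerate}
\item[(F4)] The coarse moduli space $\Mb_{0,3}(X,d)$ of stable maps is
projective and has finite quotient singularities, hence rational singularities
\cite{FP}. It is irreducible and rational \cite{KP}.
\end{enumerate}

The KGW invariants are
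$\langle a,b,c\rangle_d=\chi_{\Mb_{0,3}(X,d)}(\ev_1^*a\cdot\ev_2^*b\cdot\ev_3^*c)$.
They are symmetric in $a,b,c\in\K_T(X)$. The pairing and the product on
$\QK_T(X)=\K_T(X)[\![Q]\!]$ are $\K_T(\pt)[\![Q]\!]$-bilinear, and are defined by
\[
(\!(a,c)\!)=\sum_dQ^d\langle a,1,c\rangle_d,\qquad
(\!(a\star b,c)\!)=\sum_dQ^d\langle a,b,c\rangle_d .
\]
The product is commutative and associative, has unit $1$, and is the classical
product modulo $Q$ \cite{Gi,Lee}.

For a $T$-fixed point $F\in X$, we have $(\!(a,\cO_F)\!)\equiv a|_F$ modulo $Q$.
If $\sigma\in\QK_T(X)$ pairs to zero with every $\cO_F$, then its coefficients of
lowest order in $Q$ vanish at all fixed points, and so $\sigma=0$ by (F1). It is
therefore enough to test identities against the classes $\cO_F$.

Fix such a point $F=(F_1\subset\dots\subset F_k)$, and put $F_0=0$ and
$F_{k+1}=\C^n$. Renumber the basis so that
$F_j=\langle v_1,\dots,v_{r_j}\rangle$. Let $P\subset G$ be the stabilizer of
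$F$, and let $B^-$ be the group of lower triangular matrices. Choose a
$G$-equivariant resolution $\widetilde M_d\to\Mb_{0,3}(X,d)$, and define
\[
M_d=\ev_3^{-1}(F)\subset\widetilde M_d,\qquad
[a,b]_d=\langle a,b,\cO_F\rangle_d .
\]

\begin{Lemma}\label{lem:M}
The $P$-variety $M_d$ has the following properties.
\begin{enumerate}
\item[(a)] It is smooth, connected and projective, $\chi(M_d,\cO_{M_d})=1$, and
$[a,b]_d=\chi_{M_d}(\ev_1^*a\cdot\ev_2^*b)$.
\item[(b)] If $d_j=0$, then $\ev_1^*\cS_j=\ev_2^*\cS_j=M_d\times F_j$.
\item[(c)] Let $d\ne0$, and let $\gamma\in M_d$ lie over a stable map
$f\colon C\to X$. Then $\gamma$ belongs to a connected set $\Gamma\subset M_d$
such that $\ev_1$ is constant on $\Gamma$ and $\ev_2(\Gamma)=f(C)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $U$ be the unipotent radical of the parabolic subgroup opposite to $P$. The
orbit $UF\cong U$ is open in $X$, and the action identifies $U\times M_d$ with
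the open set $\ev_3^{-1}(UF)\subset\widetilde M_d$. So $\ev_3$ is flat over $UF$,
and $M_d$ is smooth, irreducible and unirational by (F4). Unirationality gives
$\chi(M_d,\cO_{M_d})=1$. The formula for $[a,b]_d$ follows from (F2) and the
projection formula. This proves (a).

Part (b) holds because the $j$-th subspace is constant along each curve and
equals $F_j$ at the third marked point.

For (c), let $\Gamma$ be the fiber through $\gamma$ of the composition
$\widetilde M_d\to\Mb_{0,3}(X,d)\to\Mb_{0,2}(X,d)$, where the second map forgets
the second marked point. The relevant fiber of the second map is a quotient of
$C$, and $\ev_2$ maps it onto $f(C)$. The first map is proper and surjective
with connected fibers, so $\Gamma$ is connected and $\ev_2(\Gamma)=f(C)$. Both
$\ev_1$ and $\ev_3$ are constant on $\Gamma$, and in particular
$\Gamma\subset M_d$.
\end{proof}

\section{KGW invariants of tautological bundles}

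We keep the fixed point $F$ and apply Lemma~\ref{lem:rigid} twice, first to
$M_d$ and then to a fiber product with $M_d$.

\begin{Proposition}\label{prop:two}
Let $0\le j\le k$, and let $h$ be the largest index such that $0\le h\le j$ and
$d_h=0$. Then $[\lambda_x(\cS_j),1]_d=\lambda_x(F_h)$.
\end{Proposition}

\begin{proof}
Let $K\subset\C^n$ be the intersection of all fibers of $\ev_1^*\cS_j$ over
$M_d$. It is $P$-stable, so it is one of the $F_i$. A vector $v_I$ with $|I|=p$
lies in all fibers of $\ev_1^*\wedge^p\cS_j$ exactly when $V_I\subset K$. By
Lemmas~\ref{lem:rigid} and~\ref{lem:M}(a),
$[\lambda_x(\cS_j),1]_d=\lambda_x(K)$.

Lemma~\ref{lem:M}(b) gives $K\supset F_h$, with equality if $h=j$. Suppose that
$h<j$, and put $\alpha=r_{h+1}$ and $\beta=r_j+1$. Replacing $v_\alpha$ by
$v_\alpha+tv_\beta$ in the basis which defines $F$ gives a map $\bP^1\to X$. Its
degree is $1$ in positions $h+1,\dots,j$ and $0$ elsewhere, so it is at most $d$.
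Through every point of $X$ there is a line whose degree is any prescribed unit
vector. We can therefore attach lines to obtain a stable map of degree $d$, with
third marked point at $t=0$ and first marked point at $t=1$. The $j$-th subspace
at $t=1$ does not contain $v_\alpha$. Hence $K\not\supset F_{h+1}$, and $K=F_h$.
\end{proof}

\begin{Proposition}\label{prop:van}
Let $1\le j\le k$, and assume that $d_j>0$. Then:
\begin{enumerate}
\item[(a)] $[a,\det\cS_j]_d=0$ for every $a\in\K_T(X)$;
\item[(b)] $[\wedge^p\cS_j,\ \det\cS_j\cdot\wedge^\ell\cE_j]_d=0$ for $p\ge0$ and
$0\le\ell<m_j$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We prove both parts together, taking $\ell=0$ in (a). The wedge product
identifies $\cD=\det\cS_j\otimes\wedge^\ell\cE_j$ with the subbundle
$(\det\cS_j)\wedge(\wedge^\ell\cS_{j+1})$ of $X\times\wedge^{r_j+\ell}\C^n$.
Every vector in its fiber at a flag $H$ lies in $\wedge^{r_j+\ell}H_{j+1}$ and
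has zero wedge product with each vector of $H_j$. Consequently
\begin{equation}\label{eq:between}
v_I\in\cD_H\quad\Longrightarrow\quad H_j\subset V_I\subset H_{j+1}.
\end{equation}
Let $L\subset P$ be the copy of $\GL_{m_j}$ which acts on
$\langle v_{r_j+1},\dots,v_{r_{j+1}}\rangle$ and fixes the other basis vectors.

\smallskip
\emph{Step 1. It suffices to prove $[g_*\cO_\Omega,\cD]_d=0$ when $\Omega$ is a
smooth projective variety and $g\colon\Omega\to X$ is $B^-$-equivariant, and in
case \textup{(b)} also $L$-equivariant.} Here $g_*$ is the K-theoretic
pushforward.

For (a), resolutions of the $B^-$-stable Schubert varieties give classes
$g_*\cO_\Omega$ which span $\K_T(X)$, by (F1) and (F2). For (b), let
$W_i\subset(\C^n)^*$ be spanned by the first $i$ coordinate functions, where
$1\le i\le r_j$. This subspace is stable under both $B^-$ and $L$. Set
\[
\Omega_i=\{(H,[\phi])\in X\times\bP(W_i):\phi|_{H_j}=0\},
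\]
and let $g$ be the projection to $X$. This is the zero locus of a section of
$\cS_j^*\boxtimes\cO(1)$, which is transverse to the zero section already for
each fixed $\phi\neq0$. So $\Omega_i$ is smooth, and the Koszul resolution gives
\[
g_*\cO_{\Omega_i}
=\sum_{p=0}^{r_j}(-1)^p\,\chi_{\bP(W_i)}\bigl(\cO(-p)\bigr)\cdot\wedge^p\cS_j .
\]
The coefficient of $\wedge^p\cS_j$ is $0$ for $0<p<i$, and it is the unit
$-(T_1\cdots T_i)^{-1}$ for $p=i$. By descending induction, each $\wedge^p\cS_j$
is a $\K_T(\pt)$-linear combination of the classes $g_*\cO_{\Omega_i}$ and the
class $1$, which corresponds to $\Omega=X$.

\smallskip
\emph{Step 2. The maps $\ev_1\colon M_d\to X$ and $g\colon\Omega\to X$ are
transverse.} Consider points of $M_d$ and $\Omega$ with the same image $H$. By
equivariance, the images of the two differentials contain the tangent spaces at
$H$ of the orbits $PH$ and $B^-H$, respectively. These span the tangent space of
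$X$, because $\operatorname{Lie}P+\operatorname{Lie}B^-=\operatorname{Lie}G$.
Hence $Z=M_d\times_X\Omega$ is smooth and projective, and $T$ acts on it.
Transverse base change and the projection formula give
\[
[g_*\cO_\Omega,\cD]_d=\chi_Z(\ev_2^*\cD).
\]

\smallskip
\emph{Step 3. This Euler characteristic is zero.} Suppose it is not. By
Lemma~\ref{lem:rigid} and \eqref{eq:between}, there are a connected component
$Z_0$ of $Z$ and a set $I$ of size $r_j+\ell$ such that
\begin{equation}\label{eq:trap}
H_j\subset V_I\subset H_{j+1}\qquad\text{for all }H\in\ev_2(Z_0).
\end{equation}
Choose $(\gamma,\omega)\in Z_0$, and take $f\colon C\to X$ and $\Gamma$ as in
Lemma~\ref{lem:M}(c). The connected set $\Gamma\times\{\omega\}$ lies in $Z$,
hence in $Z_0$. So $\ev_2(Z_0)$ contains the whole curve $f(C)$. In particular
it contains $F$, and $F_j\subset V_I\subset F_{j+1}$.

We claim that $H_j=F_j$ for all $H\in\ev_2(Z_0)$. In case (a) we have $V_I=F_j$,
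and the claim follows from \eqref{eq:trap}. In case (b) the connected group $L$
acts on $Z$, so it preserves $Z_0$ and $\ev_2(Z_0)$. Then \eqref{eq:trap} gives
$H_j\subset\bigcap_{u\in L}uV_I$. This intersection is $F_j$, because
$\ell<m_j$ makes $V_I/F_j$ a proper subspace of the irreducible $L$-module
$F_{j+1}/F_j$. This proves the claim. The $j$-th subspace is therefore constant
along $f(C)$, which contradicts $d_j>0$.
\end{proof}

\begin{Remark}
The classes $\cO_F$ span $\K_T(X)$ over the fraction field of $\K_T(\pt)$. Part
(a) thus says that $\langle a,\det\cS_j,c\rangle_d=0$ for all $a$ and $c$ when
$d_j>0$. This is the positive degree case of the type A divisor axiom,
conjectured by Buch and Mihalcea and first proved in full in \cite{LNSX}. The
case $d_j=0$ follows from Lemma~\ref{lem:M}(b).
\end{Remark}

\section{The Toda-type presentation for partial flag varieties}

We now turn the invariants just computed into relations.

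\begin{Theorem}\label{thm:key}
For $1\le j\le k$, the following identity holds in $\QK_T(X)[x,y]$:
\begin{equation}\label{eq:key}
\begin{split}
\lambda_x(\cS_j)\star\bigl(\det\cS_j\cdot\lambda_y(\cE_j)\bigr)
={}&\det\cS_j\star\bigl(\lambda_x(\cS_j)\cdot\lambda_y(\cE_j)\bigr)\\
&+y^{m_j}Q_j\,\lambda_x(\cS_{j-1})\star\det\cS_{j+1}.
\end{split}
\end{equation}
\end{Theorem}

\begin{proof}
Pair both sides with $\cO_F$ and take the coefficient of $Q^d$. By
Section~\ref{sec:qk}, we must show that
\begin{equation}\label{eq:coeff}
\begin{split}
[\lambda_x(\cS_j),\ \det\cS_j\cdot\lambda_y(\cE_j)]_d
={}&[\det\cS_j,\ \lambda_x(\cS_j)\cdot\lambda_y(\cE_j)]_d\\
&+y^{m_j}[\lambda_x(\cS_{j-1}),\ \det\cS_{j+1}]_{d'}.
\end{split}
\end{equation}
Here $d'$ is obtained from $d$ by lowering $d_j$ by one, and the last term is
absent if $d_j=0$.

If $d_j=0$, then by Lemma~\ref{lem:M}(b) both sides equal
$\lambda_x(F_j)\cdot\det F_j\cdot[1,\lambda_y(\cE_j)]_d$.

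Let $d_j>0$. The first term on the right vanishes by
Proposition~\ref{prop:van}(a). On the left, Proposition~\ref{prop:van}(b) leaves
only the coefficient of $y^{m_j}$. Since
$\det\cS_j\cdot\det\cE_j=\det\cS_{j+1}$, equation \eqref{eq:coeff} reduces to
\[
[\lambda_x(\cS_j),\det\cS_{j+1}]_d=[\lambda_x(\cS_{j-1}),\det\cS_{j+1}]_{d'}.
\]
If $d_{j+1}>0$, both sides vanish by Proposition~\ref{prop:van}(a). If
$d_{j+1}=0$, let $h$ be the largest index with $h<j$ and $d_h=0$. By
Lemma~\ref{lem:M}(b) and Proposition~\ref{prop:two}, both sides equal
$\lambda_x(F_h)\cdot\det F_{j+1}$.
\end{proof}

The ring $\QK_T(X)$ is $Q$-adically complete, so
$e_\ell(Y^{(j)})\mapsto\wedge^\ell\cE_j$ defines a homomorphism of
$\K_T(\pt)[\![Q]\!]$-algebras $\Psi\colon R[\![Q]\!]\to\QK_T(X)$. We keep the
names $A_j$ and $B_j$ for their images in $\QK_T(X)[y]$:
\[
B_j=y^{m_j}\frac{Q_j}{1-Q_j}\det\cE_j,\qquad A_j=\lambda_y(\cE_j)+B_j .
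\]
The next statement is a rearrangement of the quantum K Whitney relations of
\cite{GMSXZZ,HK}.

\begin{Corollary}\label{cor:rec}
For $1\le j\le k$, we have
\[
\lambda_y(\cS_{j+1})=A_j\star\lambda_y(\cS_j)-B_j\star\lambda_y(\cS_{j-1}).
\]
\end{Corollary}

\begin{proof}
At $x=0$, identity \eqref{eq:key} becomes
\[
\det\cS_j\cdot\lambda_y(\cE_j)
=\det\cS_j\star\lambda_y(\cE_j)+y^{m_j}Q_j\det\cS_{j+1}.
\]
Its coefficient of $y^{m_j}$ gives
$\det\cS_j\star\det\cE_j=(1-Q_j)\det\cS_{j+1}$. It follows that
\[
y^{m_j}Q_j\det\cS_{j+1}=\det\cS_j\star B_j,\qquad
\det\cS_j\cdot\lambda_y(\cE_j)=\det\cS_j\star A_j .
\]
Substitute these into \eqref{eq:key} at $x=y$, and use the classical identity
$\lambda_y(\cS_j)\cdot\lambda_y(\cE_j)=\lambda_y(\cS_{j+1})$. The result is
\[
\det\cS_j\star A_j\star\lambda_y(\cS_j)
=\det\cS_j\star\bigl(\lambda_y(\cS_{j+1})+B_j\star\lambda_y(\cS_{j-1})\bigr).
\]
The class $\det\cS_j$ is invertible modulo $Q$, hence invertible in $\QK_T(X)$,
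and we may cancel it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
KGW invariants are compatible with restriction to a subtorus, so
Corollary~\ref{cor:rec} also holds for the diagonal torus of $\SL_n$. So does
the Borel presentation in (F1), by base change. Let $T$ now be either torus.

Let $\Delta_j$ be the leading principal $j\times j$ minor of the matrix in
\eqref{eq:toda}, with $\Delta_0=1$. Expansion along the last row gives
$\Delta_{j+1}=A_j\Delta_j-B_j\Delta_{j-1}$. The equality
$\Psi(\Delta_j)=\lambda_y(\cS_j)$ holds for $j=0,1$ because $B_0=0$, and then
for all $j$ by Corollary~\ref{cor:rec}. For $j=k+1$ it says that $\Psi$ kills
the finitely many coefficients $g_i\in R[\![Q]\!]$ of \eqref{eq:toda}. Thus
$J_Q\subset\ker\Psi$.

Modulo $Q$, the map $\Psi$ is the surjection $\Psi_0$ of (F1), and the $g_i$
reduce to generators of $\ker\Psi_0$. Lifting one order in $Q$ at a time shows
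that $\Psi$ is surjective. Now let $f=\sum_df_dQ^d\in\ker\Psi$ have no terms of
total degree less than $N$ in $Q$. Then $\Psi_0(f_d)=0$ for all $d$ of total
degree $N$. So there are $h_{i,N}\in R[Q]$, homogeneous of degree $N$ in $Q$,
such that $f-\sum_ih_{i,N}g_i$ has no terms of degree at most $N$. This
difference again lies in $\ker\Psi$. Starting from $N=0$ and repeating, we write
any $f\in\ker\Psi$ as
\[
f=\sum_i\Bigl(\sum_{N\ge0}h_{i,N}\Bigr)g_i\in J_Q .\qedhere
\]
\end{proof}

We close by following the argument in the smallest case.

\begin{Example}
Let $X=\bP^1$, with $\cS=\cS_1$ and $\cE=\C^2/\cS$. For $d>0$,
Propositions~\ref{prop:two} and~\ref{prop:van} give $[\lambda_x(\cS),1]_d=1$ and
$[a,\cS]_d=0$. Identity \eqref{eq:key} is
\[
(1+x\cS)\star(\cS+yT_1T_2)
=\cS\star\bigl((1+x\cS)\cdot(1+y\cE)\bigr)+yQ\,T_1T_2,
\]
which amounts to $\cS\star\cE=(1-Q)T_1T_2$. Substituting $\cE=T_1+T_2-\cS$
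gives the familiar relation $(1-T_1^{-1}\cS)\star(1-T_2^{-1}\cS)=Q$.
\end{Example}

\begin{thebibliography}{99}

\bibitem{AHMOX} K.~Amini, I.~Huq-Kuruvilla, L.C.~Mihalcea, D.~Orr, W.~Xu,
Toda-type presentations for the quantum K theory of partial flag varieties,
\emph{SIGMA} \textbf{21} (2025), 098, arXiv:2504.07412.

\bibitem{ACT} D.~Anderson, L.~Chen, H.-H.~Tseng, On the quantum K-ring of the
flag manifold, arXiv:1711.08414.

\bibitem{AH} M.F.~Atiyah, F.~Hirzebruch, Spin-manifolds and group actions, in
\emph{Essays on Topology and Related Topics}, Springer, 1970, 18--28.

\bibitem{AS} M.F.~Atiyah, I.M.~Singer, The index of elliptic operators.~III,
\emph{Ann. of Math.} \textbf{87} (1968), 546--604.

\bibitem{BB} A.~Bia{\l}ynicki-Birula, Some theorems on actions of algebraic
groups, \emph{Ann. of Math.} \textbf{98} (1973), 480--497.

\bibitem{BHIKY} K.~Brahma, Y.~Huang, T.~Ikeda, T.~Kouno, K.~Yamaguchi, Minuscule
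relations in quantum K-theory of flag varieties, arXiv:2609.21360.

\bibitem{Br} M.~Brion, Lectures on the geometry of flag varieties, in
\emph{Topics in Cohomological Studies of Algebraic Varieties}, Birkh\"auser,
2005, 33--85.

\bibitem{BCMP} A.S.~Buch, P.-E.~Chaput, L.C.~Mihalcea, N.~Perrin, Finiteness of
cominuscule quantum K-theory, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{46}
(2013), 477--494.

\bibitem{BM} A.S.~Buch, L.C.~Mihalcea, Quantum K-theory of Grassmannians,
\emph{Duke Math.~J.} \textbf{156} (2011), 501--538.

\bibitem{FS} A.~Fink, D.E.~Speyer, K-classes for matroids and equivariant
localization, \emph{Duke Math.~J.} \textbf{161} (2012), 2699--2723.

\bibitem{FP} W.~Fulton, R.~Pandharipande, Notes on stable maps and quantum
cohomology, in \emph{Algebraic Geometry, Santa Cruz 1995}, Proc. Sympos. Pure
Math. 62, Part~2, Amer. Math. Soc., 1997, 45--96.

\bibitem{Gi} A.~Givental, On the WDVV equation in quantum K-theory,
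\emph{Michigan Math.~J.} \textbf{48} (2000), 295--304.

\bibitem{GL} A.~Givental, Y.-P.~Lee, Quantum K-theory on flag manifolds,
finite-difference Toda lattices and quantum groups, \emph{Invent. Math.}
\textbf{151} (2003), 193--219.

\bibitem{GMSXZZ} W.~Gu, L.C.~Mihalcea, E.~Sharpe, W.~Xu, H.~Zhang, H.~Zou,
Quantum K Whitney relations for partial flag varieties, arXiv:2310.03826.

\bibitem{Nak} W.~Gu, L.C.~Mihalcea, E.~Sharpe, W.~Xu, H.~Zhang, H.~Zou,
A Nakayama result for the quantum K theory of homogeneous spaces,
arXiv:2507.15183.

\bibitem{GMSZ} W.~Gu, L.C.~Mihalcea, E.~Sharpe, H.~Zou, Quantum K theory of
Grassmannians, Wilson line operators, and Schur bundles, arXiv:2208.01091.

\bibitem{HK} I.~Huq-Kuruvilla, Quantum K-rings of partial flag varieties,
Coulomb branches, and the Bethe ansatz, arXiv:2409.15575.

\bibitem{IMT} H.~Iritani, T.~Milanov, V.~Tonita, Reconstruction and convergence
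in quantum K-theory via difference equation, \emph{Int. Math. Res. Not.} (2015),
2887--2937.

\bibitem{Ka1} S.~Kato, Loop structure on equivariant K-theory of semi-infinite
flag manifolds, \emph{Ann. of Math.} \textbf{202} (2025).

\bibitem{Ka2} S.~Kato, On quantum K-groups of partial flag manifolds,
arXiv:1906.09343.

\bibitem{KP} B.~Kim, R.~Pandharipande, The connectedness of the moduli space of
maps to homogeneous spaces, in \emph{Symplectic Geometry and Mirror Symmetry},
World Scientific, 2001, 187--201.

\bibitem{Ko} J.~Koll\'ar, \emph{Lectures on Resolution of Singularities}, Ann.
of Math. Stud. 166, Princeton University Press, 2007.

\bibitem{KK} B.~Kostant, S.~Kumar, $T$-equivariant K-theory of generalized flag
varieties, \emph{J.~Differential Geom.} \textbf{32} (1990), 549--603.

\bibitem{La} A.~Lascoux, Anneau de Grothendieck de la vari\'et\'e de drapeaux,
in \emph{The Grothendieck Festschrift, Vol.~III}, Birkh\"auser, 1990, 1--34.

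\bibitem{Lee} Y.-P.~Lee, Quantum K-theory.~I. Foundations, \emph{Duke Math.~J.}
\textbf{121} (2004), 389--424.

\bibitem{LNSX} C.~Lenart, S.~Naito, D.~Sagaki, W.~Xu, Quantum K-theoretic
divisor axiom for flag manifolds, with an appendix by L.C.~Mihalcea and W.~Xu,
arXiv:2505.16150.

\bibitem{MNS} T.~Maeno, S.~Naito, D.~Sagaki, A presentation of the
torus-equivariant quantum K-theory ring of flag manifolds of type~A, Part~I: the
defining ideal, \emph{J.~Lond. Math. Soc.} \textbf{111} (2025),
arXiv:2302.09485.

\bibitem{NS} S.~Naito, D.~Sagaki, Explicit description of certain 3-point
K-theoretic Gromov--Witten invariants for flag manifolds, arXiv:2608.00359.

\bibitem{Ok} A.~Okounkov, Lectures on K-theoretic computations in enumerative
geometry, arXiv:1512.07363.

\bibitem{ST} B.~Siebert, G.~Tian, On quantum cohomology rings of Fano manifolds
and a formula of Vafa and Intriligator, \emph{Asian J.~Math.} \textbf{1} (1997),
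679--695.

\bibitem{Toda} \emph{$q$-difference Toda Hamiltonians and quantum K-theory},
preprint, arXiv:2612.33879.

\end{thebibliography}

\end{document}
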